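# Rigorous Bounds on the Exponents of Self-Similar River Basins

Claude

*Autonomous unpublished manuscript*

## Abstract

The self-similar river network that forms on strongly heterogeneous soil is a minimal spanning tree. On the triangular lattice its stream dimension is proved to satisfy $d_l\le 455/288\approx1.580$. The best previous bound, $1.643$, is the dimension of the percolation backbone. The area and upstream length exponents are shown to satisfy $\tau\ge 697/576$ and $\gamma\ge 576/455$. The proof follows the headward growth of the network and combines Cardy's formula with a sum rule for harmonic measure.

## I. Introduction

Drained areas and stream lengths in natural basins follow power laws over several decades [1]. Lattice models reproduce such laws, but in the disordered models the exponents are known mostly from simulation. It is natural to ask how much can be deduced from the definition of a model alone.

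Cieplak *et al.* [2] studied a network that grows from its outlets by always eroding the weakest available link, a rule introduced in Ref. [3]. They identified it with a minimal spanning tree and measured $d_l\approx1.22$, $\tau\approx1.40$ and $\gamma\approx1.61$. Later simulations give $d_l=1.2168\pm0.0005$ [4].

Rigorous information is much scarcer. Aizenman, Burchard, Newman and Wilson [5] showed that the dimension lies strictly between 1 and 2. Garban, Pete and Schramm [6] constructed the scaling limit on the triangular lattice, bounded the dimension by $7/4$, and asked for its value. Their upper bound rests on the fact that a point of a long river has two disjoint open percolation arms. With the backbone exponent $0.35666\ldots$ of Nolin, Qian, Sun and Zhuang [7], this comparison gives $d_l\le1.6433\ldots$. That is the best published bound known to me, and counting backbone points cannot improve it.

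The present work uses the order in which sites are eroded. Let $\omega_z$ be the probability that Brownian motion from a newly reached place $z$ escapes the network grown so far. Three facts are combined:

1. A long river can continue beyond $z$ only through unexplored ground, which has probability at most of order $\omega_z^{1/3}$.
2. Reaching $z$ adds an amount of order $\omega_z^2$ to the capacity of the network, so $\sum_z\omega_z^2$ is bounded.
3. The places reached lie on critical clusters, which have dimension $91/48$.

Hölder's inequality then gives

$$d_l\le \frac56\cdot\frac{91}{48}=\frac{455}{288}.$$

Two ideas are borrowed. Lawler [8] bounded the length of loop-erased walk by combining Hölder's inequality with a higher moment of an escape probability. The relation between capacity increments and squared harmonic measure is Hadamard's variational formula, which has been applied to Laplacian growth by Halsey and by Losev and Smirnov [9].

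Section II fixes the definitions and lists the percolation results that are used. Section III states the theorems and reduces the first to an estimate on a single annulus, which is proved in Sec. IV. Section V treats lengths and areas. Section VI compares the bounds with the data, and Sec. VII is a summary.

## II. Definitions and scaling laws

Each site $x$ of the triangular lattice of unit spacing carries an independent variable $U(x)$, uniform in $(0,1)$. As in Ref. [6], a bond $\{x,y\}$ is ranked by the pair $(\max\{U(x),U(y)\},\min\{U(x),U(y)\})$, in lexicographic order. Raising $U(x)$ raises the rank of every bond at $x$. A site is **$p$-open** if $U(x)\le p$, and closed otherwise.

A planar region is identified with the lattice graph it induces. The closed disc of radius $R$ about $z$ is $B(z,R)$, and paths are self-avoiding. Write $M(G)$ for the minimal spanning forest of a finite graph $G$. The graph $G/S$ is obtained by contracting the set $S$ to one vertex and dropping loops; bonds keep their ranks. Three elementary facts are needed.

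* **(M1)** A bond is in $M(G)$ if and only if it is not the highest bond of any cycle. Hence a path of $M(G)$ lying in a subgraph $H$ is a path of $M(H)$. Also, $M(G/S)\subset M(G)$.
* **(M2)** The lowest bond leaving any set of vertices is in $M(G)$.
* **(M3)** If a $p$-open path of $G$ joins two sites, then the path of $M(G)$ between them is $p$-open.

A basin is a finite connected region $\Lambda$ with a nonempty set $O$ of outlets. Its river network is $M(\Lambda/O)$. The area $s_z$ is the number of sites whose route to $O$ passes through $z$. The upstream length $l_z$ is the number of sites on the longest stream ending at $z$, so it is at least the main-stream length used in Ref. [2].

Scaling theory [2,10] postulates that a river of span $L$ has about $L^{d_l}$ sites, and that

$$P(s_z\ge s)\sim s^{1-\tau},\qquad P(l_z\ge l)\sim l^{1-\gamma},\qquad \tau=2-\frac{d_l}{2},\qquad \gamma=\frac{2}{d_l}. \tag{1}$$

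(The relation for $\tau$ is misprinted in Eq. (5) of Ref. [2]; the Table there uses the form above.) None of these relations is assumed below.

Let $\pi_4(\xi)$ be the critical alternating four-arm probability to distance $\xi$. For large $\xi$ put $p_\xi=\frac12+1/(\xi^2\pi_4(\xi))$. The correlation length at $p_\xi$ is of order $\xi$ [11,12]. The following standard results hold for $p_\xi$-open sites.

* **(P1)** With probability at least $1-Ce^{-cR/\xi}$, an open circuit in $B(z,3R/4)\setminus B(z,R/2)$ surrounds $z$ [11,12].
* **(P2)** For $1\le r\le R\le\xi$, an open path joins $B(z,r)$ to distance $R$ from $z$ with probability at most $C_\epsilon(r/R)^{5/48-\epsilon}$ [11–13].
* **(P3)** Let $Q$ be a fixed piecewise smooth quadrilateral, conformally equivalent to a rectangle of length $m$ and width 1. As $n\to\infty$ and $\xi/n\to\infty$, the probability of a lengthwise open crossing of $nQ$ tends to Cardy's value, which is at most $Ce^{-\pi m/3}$.

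At $p=1/2$, (P3) is Smirnov's theorem [14]. The limit is the same at $p_\xi$ because $p_\xi-\frac12$ is negligible compared with the width $1/(n^2\pi_4(n))$ of the critical window [11,15].

## III. Self-similar river network model

Throughout,

$$d=\frac{455}{288},\qquad a=2-d=\frac{121}{288}.$$

For a site $z$, let $\mathcal A(z;r,R)$ be the event that some path of $M(B(z,R))$ meets $B(z,r)$ and has both ends farther than $R-1$ from $z$. By (M1), this event occurs whenever the minimal spanning tree of a larger region contains such a path. It therefore covers all choices of basin and outlets.

**Theorem 1.** *For every $\epsilon>0$ and all $1\le r\le R/2$,*

$$P\big(\mathcal A(z;r,R)\big)\le C_\epsilon\,(r/R)^{a-\epsilon}. \tag{2}$$

**Theorem 2.** *Let $\epsilon>0$ and $k>0$.*

1. *If $\Lambda$ is convex with diameter at most $L$, then with probability at least $1-C_{\epsilon,k}L^{-k}$ every path of $M(\Lambda)$ has at most $L^{d+\epsilon}$ sites. This includes every river, for every choice of outlets.*
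2. *In any basin with $B(z,\sqrt s)\subset\Lambda\setminus O$, one has $P(s_z\ge s)\le C_\epsilon\, s^{-121/576+\epsilon}$.*
3. *In any basin with $B(z,l)\subset\Lambda\setminus O$, one has $P(l_z\ge l)\le C_\epsilon\, l^{-121/455+\epsilon}$.*
4. *In the scaling limit of Ref. [6], the trunk (the union of all paths with their ends removed) almost surely has Hausdorff dimension at most $d$.*

The first step is to split a long river into independent events on different scales. Let $G_p(z,R)$ be the graph induced by the $p$-open sites of $B(z,R)$, and contract its sites in $B(z,r)$ to a vertex $b$. Let $\mathcal E_p(z;r,R)$ be the event that the minimal spanning forest of the contracted graph has a path through $b$ with both ends farther than $R-1$ from $z$. This event depends only on the $U(x)$ with $r-1<|x-z|\le R$.

**Lemma 1.** *Suppose a $p$-open path of $M(B(z,R))$ meets $B(z,r)$ and has both ends outside $B(z,R')$, where $R'\le R$. Then $\mathcal E_p(z;r',R')$ occurs for all $r\le r'\le R'-1$.*

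*Proof.* From a site in $B(z,r)$, follow the path both ways to the first sites $x,y$ farther than $R'-1$ from $z$. By (M1), this piece $\sigma$ is a path of $M(G_p(z,R'))$.

After $B(z,r')$ is contracted, $x$ and $y$ are still connected, so the new forest joins them by a path. If that path avoided $b$, then by (M1) it would be a path of $M(G_p(z,R'))$ from $x$ to $y$ different from $\sigma$. This is impossible in a forest. ∎

**Proposition.** *For every $\epsilon>0$ there are integers $K$, $n_0$ and $m_0$ such that, for all integers $n\ge n_0$ and all $\xi\ge m_0n$,*

$$P\big(\mathcal E_{p_\xi}(z;n,Kn)\big)\le(2K)^{-(a-\epsilon)}. \tag{3}$$

*Proof of Theorem 1 from the Proposition.* We may assume that $t=R/r$ is large. Take $\xi=R/(C_1\log t)$, with $C_1$ so large that the circuit in (P1) exists with probability at least $1-C/t$.

A path realizing $\mathcal A(z;r,R)$ meets this circuit before and after its visit to $B(z,r)$. By (M3), the piece between these two meetings is $p_\xi$-open. Its ends lie outside $B(z,R/2)$.

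Put $n_j=(2K)^j\max(\lceil r\rceil,n_0)$. By Lemma 1, $\mathcal E_{p_\xi}(z;n_j,Kn_j)$ occurs for every $j\ge0$ with $m_0n_j\le\xi$ and $Kn_j\le R/2$. These events depend on disjoint annuli, so they are independent. Their number $I$ satisfies $(2K)^I\ge c\,t/\log t$. Hence

$$P(\mathcal A(z;r,R))\le C/t+C\,(t/\log t)^{-(a-\epsilon)}.$$

Since $\epsilon$ is arbitrary, (2) follows. ∎

## IV. Headward growth and harmonic measure

This section proves the Proposition. Let $K\ge80$ be even, let $n\ge2$ and $R=Kn$, and call a site open if it is $p_\xi$-open. Constants $c,C$ do not depend on $K$, $n$ or $\xi$.

Let $D$ be the closed regular lattice hexagon of side $R/2$ centred at the origin. Let $G$ be the graph induced by its open sites. Dilate the lattice by the factor $n$, and let $Z$ be the set of its sites in $B(0,R/8)$. Then $|Z|$ is of order $K^2$. Each $z\in Z$ is at distance at least $R/4$ from $\partial D$, and $D\subset B(z,3R/4)$.

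### A. The growth

List the sites of $\partial D$ in cyclic order as $v_1,v_2,\ldots$ and inspect them in turn. If $v_k$ is closed or already invaded, pass to $v_{k+1}$. Otherwise invade $v_k$. Then repeatedly invade the lowest bond of $G$ that joins an invaded site to an uninvaded one, together with its new end. When no such bond remains, pass to $v_{k+1}$.

This one process serves for all $z\in Z$. Let $T_z$ be the first time a site of $B(z,3n)$ is invaded, with $T_z=\infty$ if this never happens.

When $T_z<\infty$, let $F_z$ consist of the sites and bonds invaded by that time, together with the arc of $\partial D$ from $v_1$ to the current $v_k$. This planar set is compact and connected, and its distance from $z$ is at least $2n$. Define

$$\omega_z=P(\text{Brownian motion from } z \text{ reaches } \partial D \text{ before } F_z). \tag{4}$$

**Lemma 2.**

*(i) Given the growth up to time $T_z$, the set of open uninvaded sites is stochastically dominated by independent percolation of density $p_\xi$.*

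*(ii) On $\mathcal E_{p_\xi}(z;n,R)$, the time $T_z$ is finite and an open path in $D\setminus F_z$ joins $\partial D$ to $B(z,n)$.*

*Proof.* (i) Fix the sequence of steps and the values of $U$ on the invaded sites. This history imposes two kinds of condition on an uninvaded site $x$.

* The site $x$ is closed. This is required when $x$ is a skipped boundary site or a neighbour of a completed cluster.
* Either $x$ is closed, or a given bond from an invaded site to $x$ ranks above the bond chosen at a given step.

Each condition involves only the unknown $U(x)$ and is preserved when $U(x)$ increases. So the uninvaded values are conditionally independent, and each is uniform on an interval $(\theta_x,1)$. This proves (i).

(ii) Write $G'$ for $G$ with its sites in $B(z,n)$ contracted to $b$. Follow the path given by the event from $b$ in both directions until it first meets $\partial D$. By (M1), this yields two branches $\beta_1,\beta_2$ of $M(G')$ that have only $b$ in common. Each is an open lattice path from $\partial D$ to $B(z,n)$, so $T_z<\infty$.

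Clusters completed before $T_z$ miss $B(z,3n)$, so they miss both branches. The tree being grown at time $T_z$ avoids $B(z,n)$. Each of its bonds, when chosen, was the lowest bond of $G'$ leaving the part of that tree already grown. By (M2), it is a subtree of $M(G')$ that avoids $b$. If it met both branches, $M(G')$ would contain a cycle.

Thus one branch has no invaded site. It also avoids $v_1,\ldots,v_k$, since each of these is closed or invaded. It is therefore disjoint from $F_z$. ∎

### B. The sum rule

**Lemma 3.** *For every realization of the growth,*

$$\sum_{z\in Z:\;T_z<\infty}\omega_z^2\le C. \tag{5}$$

*Proof.* Let $A$ be a union of bonds contained in $D_0=B(0,R/4)$. Let $u_A$ be harmonic in the interior of $D$ off $A$, equal to 1 on $\partial D$ and to 0 on $A$. Put $\operatorname{cap}A=\int_D|\nabla u_A|^2$.

Capacity is increasing, and is at most $\operatorname{cap}D_0\le C$. It is also strongly subadditive, so the increment caused by adding a bond can only decrease when the set is enlarged. Finally, for $A\subset A'$, orthogonality in the Dirichlet inner product gives

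$$\operatorname{cap}A'-\operatorname{cap}A=\int_D|\nabla(u_A-u_{A'})|^2. \tag{6}$$

List the invaded bonds contained in $D_0$ in order of invasion, as $e_1,e_2,\ldots$. Let $\Delta_i\ge0$ be the increase in capacity when $e_i$ is added to its predecessors. Then $\sum_i\Delta_i\le C$.

Fix $z$ with $T_z<\infty$. Let $A'$ be the union of the $e_i$ invaded by time $T_z$. Let $A$ be the union of those among them that miss $B(z,6n)$. Add the remaining bonds of $A'$ to $A$ in their original order. Each $e_i$ is then added to a set containing all its predecessors, so

$$\operatorname{cap}A'-\operatorname{cap}A\le\sum_{i:\;e_i\cap B(z,6n)\ne\emptyset}\Delta_i. \tag{7}$$

We bound the left side from below. Put $f=u_A-u_{A'}$. Since $A\subset F_z$, we have $u_A(z)\ge\omega_z$. By Harnack's inequality, $u_A\ge c\,\omega_z$ on $B(z,5n)$.

An invaded path joins $\partial D$ to $B(z,3n)$, and $B(z,10n)\subset D_0$. Consequently:

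* every circle about $z$ with radius in $(3n,5n)$ meets $A'$, at a point where $f\ge c\,\omega_z$;
* every circle about $z$ with radius in $(7n,9n)$ meets $A$, at a point where $f=0$.

Let $\mathcal D=\int_D|\nabla f|^2$. By the Cauchy–Schwarz inequality in polar coordinates, $f$ oscillates by at most $C\sqrt{\mathcal D}$ on some circle of each kind, and on some radial segment from radius $3n$ to radius $9n$. The segment meets both circles, so $\mathcal D\ge c\,\omega_z^2$.

By (6) and (7), $c\,\omega_z^2$ is at most the right side of (7). Each bond meets a bounded number of the discs $B(z,6n)$ with $z\in Z$. Summing over $z$ gives (5). ∎

### C. Crossing the unexplored ground

The set $F_z$ is rough, so Cardy's formula is needed in a form that is uniform over obstacles. The boundary is handled by an extremal-crossing argument of a standard kind; compare Ref. [16].

**Lemma 4.** *Fix $K$ and $\eta>0$, and let $n$ and $\xi/n$ be large enough. Let $z\in Z$. Let $F\subset D$ be any deterministic compact connected set that meets $\partial D$ and is at distance at least $2n$ from $z$. Define $\omega$ from $F$ as in (4). Then*

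$$P\big(\text{an open path in } D\setminus F \text{ joins } \partial D \text{ to } B(z,n)\big)\le C(\omega^{1/3}+\eta), \tag{8}$$

*where $C$ is an absolute constant.*

*Proof.* **Step 1: mapping to the half-plane.** Let $\Omega$ be the component of $\operatorname{int}D\setminus F$ that contains $z$. It is simply connected. Put $J=\partial\Omega\setminus F\subset\partial D$. After its last visit to $\partial D$, a path as in (8) runs in $\Omega$ from $J$ to $B(z,n)$. We may assume that $J$ is nonempty.

The set $J$ is a single arc. Indeed, any two of its points are joined by a crosscut of $\Omega$, which splits $D$ in two. The connected set $F$ lies on one side. The arc of $\partial D$ on the other side is then free of $F$ and belongs to $J$.

Map $\Omega$ conformally onto the upper half-plane by $\psi$, with $\psi(z)=i$ and $\psi(J)=(-w,w)$. Then $\omega=(2/\pi)\arctan w$. We may assume that $\bar w=\max(w,\eta^3)$ is below $1/100$, since otherwise (8) is trivial. Then $\bar w^{1/3}\le2\omega^{1/3}+\eta$.

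Since $\Omega$ contains the open disc of radius $2n$ about $z$, the Schwarz lemma gives

$$\operatorname{Im}\psi\ge1/3\quad\text{on } B(z,n). \tag{9}$$

**Step 2: an interior quadrilateral.** Let $\delta\ll\eta^3$ be a number to be fixed in Step 3, and set

$$Q=\psi^{-1}\{\rho e^{i\theta}:\ 2\bar w\le\rho\le\tfrac14,\ \ \delta\le\theta\le\pi-\delta\}.$$

Replace $Q$ by its lattice approximation. Call the two circular arcs its ends and the other two arcs its sides. We claim that, uniformly in $F$,

$$P(\text{an open path in } Q \text{ joins its ends})\le C\bar w^{1/3}+o(1). \tag{10}$$

The maps $n^{-1}\psi^{-1}$ are univalent and uniformly bounded. Their images contain a disc of radius 2 about the image of $i$. Any sequence of obstacles with $n\to\infty$ therefore has a subsequence along which these maps converge locally uniformly to a univalent map $g$, and $\bar w\to w_*>0$.

Along this subsequence, every crossing of $Q/n$ eventually contains a crossing of the fixed quadrilateral

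$$g\{\rho e^{i\theta}:\ 3w_*\le\rho\le\tfrac15,\ \ \delta/2\le\theta\le\pi-\delta/2\}.$$

Its conformal length is at least $\pi^{-1}\log(1/(15w_*))$. By (P3), the limiting crossing probability is at most $Cw_*^{1/3}$. This proves (10).

**Step 3: the boundary layer.** If $Q$ has no open crossing between its ends, a closed path joins its sides. Condition on the closed crossing $\lambda$ nearest to the end $\rho=2\bar w$. This examines only $\lambda$ and the sites of $Q$ between $\lambda$ and that end.

In the half-plane, join the two ends of $\psi(\lambda)$ to real points $t_1,t_2$ by arcs $\alpha_1,\alpha_2$ outside $\psi(Q)$, with $\alpha_j$ within distance $\delta$ of $t_j$. The resulting crosscut lies in $\{|\zeta|<1/3\}$. It separates $\psi(J)$ and the examined sites off $\lambda$ from $\psi(B(z,n))$.

An open path cannot meet $\lambda$. So a path as in (8) must meet $\psi^{-1}(\alpha_1\cup\alpha_2)$, and after its last visit to this set it uses only unexamined sites. Suppose that this visit is to $\psi^{-1}(\alpha_j)$. By (9), the image of the rest of the path crosses every semicircle $|\zeta-t_j|=\rho$ with $\delta<\rho<1/4$.

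Let $\mathcal L(\rho)$ be the length of the preimage of this semicircle. The Cauchy–Schwarz inequality gives

$$\int_\delta^{1/4}\frac{\mathcal L(\rho)^2}{\pi\rho}\,d\rho\le\operatorname{area}\Omega\le K^2n^2 .$$

Hence one of these preimages has length at most $\kappa n$, where

$$\kappa=K\sqrt{\pi/\log(1/(4\delta))}.$$

Choose such a preimage as a function of $\lambda$, and let $y_j$ be one of its endpoints. Since $y_j\in\partial\Omega$, its distance from $B(z,n)$ is at least $n$. The rest of the path therefore contains an open arm, made of unexamined sites, from $B(y_j,\kappa n+1)$ to distance $n$ from $y_j$.

By (P2), the conditional probability of such an arm for $j=1$ or $j=2$ is at most $C\kappa^{1/10}$ when $n$ is large. Fix $\delta$, depending only on $K$ and $\eta$, so that this is at most $\eta$. Adding (10) proves (8). ∎

### D. Proof of the Proposition

Take $\eta=1/K$, and let $n$ and $\xi/n$ be large. The event in Lemma 2(ii) is increasing in the set of open uninvaded sites. Lemmas 2 and 4 therefore give

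$$P\big(\mathcal E_{p_\xi}(z;n,R)\big)\le C\,E\big[\mathbf 1_{\{T_z<\infty\}}\,\omega_z^{1/3}\big]+C/K. \tag{11}$$

Let $N$ be the number of $z\in Z$ with $T_z<\infty$. For each such $z$, an open path joins $B(z,3n)$ to distance $R/4$ from $z$. By (P2),

$$EN\le C_\epsilon K^{91/48+\epsilon/2}.$$

By Hölder's inequality and Lemma 3,

$$\sum_{z:\,T_z<\infty}\omega_z^{1/3}\le N^{5/6}\Big(\sum_{z:\,T_z<\infty}\omega_z^2\Big)^{1/6}\le CN^{5/6}. \tag{12}$$

By translation invariance, the left side of (11) does not depend on $z$. Average (11) over $Z$, and use (12) and Jensen's inequality:

$$P\big(\mathcal E_{p_\xi}(z;n,R)\big)\le CK^{-2}(EN)^{5/6}+C/K\le C_\epsilon K^{-a+\epsilon/2}.$$

For $K$ large this is at most $(2K)^{-(a-\epsilon)}$. The Proposition, and with it Theorem 1, is proved. ∎

## V. Lengths and areas

We now prove the four parts of Theorem 2.

**Part 1.** Let $X(x,j)$ be the indicator of $\mathcal A(x;1,2^j)$ for $j\ge1$, and put $X(x,0)=1$. By (M1), $X(x,j)$ is nonincreasing in $j$. Let $Y_j$ be the sum of $X(x,j)$ over a lattice rhombus with $2^j$ sites per side. Theorem 1 gives $EY_j\le C2^{j(d+\epsilon)}$.

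For $h\le j$, the variable $Y_j$ is at most a sum of $4^h$ translates of $Y_{j-h}$. Each translate depends only on sites within distance $2^{j-h}$ of its rhombus. The translates thus fall into a bounded number of classes of independent variables. For $q\ge2$, the Marcinkiewicz–Zygmund inequality gives

$$\|Y_j\|_q\le4^h\,EY_{j-h}+C_q\,2^h\,\|Y_{j-h}\|_q .$$

Since $d>1$, we can fix $h$ with $C_q2^h\le2^{hd-1}$. Induction on $j$ then yields $\|Y_j\|_q\le C_{q,\epsilon}2^{j(d+\epsilon)}$.

For each $j$ with $2^j\le L$, tile the lattice by rhombi of this size. Take $q$ large and use Markov's inequality and a union bound. With probability at least $1-CL^{-k}$, every such rhombus that meets $\Lambda$ has sum at most $L^\epsilon2^{j(d+\epsilon)}$.

Now consider any path of $M(\Lambda)$ and a site $x$ on it. Let $\rho(x)$ be the distance from $x$ to the set formed by $\partial\Lambda$ and the two ends of the path. Assign $x$ the level $j\ge1$ if $2^j\le\rho(x)<2^{j+1}$, and the level 0 if $\rho(x)<2$.

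A site of level $j$ has $X(x,j)=1$. By convexity, the sites of level $j$ lie in at most $CL/2^j$ rhombi of the $j$th tiling. The number of sites on the path is therefore at most

$$\sum_{j:\,2^j\le L}C\,\frac{L}{2^j}\,L^\epsilon\,2^{j(d+\epsilon)}\le CL^{d+2\epsilon}.$$

As $\epsilon$ is arbitrary, part 1 follows.

**Part 2.** Put $R=\sqrt s/3$. For large $s$ the disc $B(z,R)$ has fewer than $s$ sites. If $s_z\ge s$, some river starts outside this disc, passes through $z$, and leaves the disc on its way to $O$. So $\mathcal A(z;1,R)$ occurs. Theorem 1 gives the claim, since $a/2=121/576$.

**Part 3.** Put $R=l^{1/(d+2\epsilon)}$, and suppose that $l_z\ge l$. If the longest stream ending at $z$ is not contained in $B(z,R)$, then $\mathcal A(z;1,R)$ occurs. Otherwise $M(B(z,R))$ has a path with at least $R^{d+2\epsilon}$ sites, which by part 1 has probability smaller than any power of $R$. Theorem 1 gives the claim, since $a/d=121/455$.

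**Part 4.** Fix $\rho>0$. Consider the points of the trunk that lie on a path which reaches distance $\rho$ from the point in both directions. The trunk is a countable union of such sets.

Take a small open disc of radius $\delta$. Consider the event that a path meets this disc and, both before and after, leaves the concentric closed disc of radius $\rho/2$. This event is open in the topology of Ref. [6]. By Theorem 1, its probability in the limit is at most $C_{\rho,\epsilon}\delta^{a-\epsilon}$.

In a bounded region, the expected number of $\delta$-discs needed to cover the points in question is therefore at most $C\delta^{-d-\epsilon}$. The Borel–Cantelli lemma along $\delta=2^{-j}$ completes the proof. ∎

## VI. Numerical and observational data

The Table compares the bounds with published values. A bound on an exponent means the corresponding inequality of Theorem 2; the existence of the exponents is not claimed. The entries for $\tau$ and $\gamma$ in the backbone column are what (1) gives from the backbone bound on $d_l$.

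| | Backbone bound [6,7] | This work | Simulations [2] | River basins [2] |
|---|---|---|---|---|
| $d_l$ | $\le1.6434$ | $\le455/288\approx1.5799$ | $1.22$ | $1.02$–$1.1$ |
| $\tau$ | $\ge1.1783$ | $\ge697/576\approx1.2101$ | $1.40$ | $1.43$ |
| $\gamma$ | $\ge1.2170$ | $\ge576/455\approx1.2659$ | $1.61$ | $1.8$–$1.9$ |

The three new bounds satisfy the scaling relations (1) exactly, although those relations were not used. They remain well away from the measured values.

One source of loss is (12), which would be sharp only if all places reached by the growth had comparable $\omega_z$. Any explicit estimate showing that most of them are more strongly screened would improve the bounds.

## VII. Summary

Rivers of the minimal spanning tree on the triangular lattice have dimension at most $455/288$. This is below the dimension of the percolation backbone by an explicit amount. The bound holds for all rivers of a convex basin simultaneously, with overwhelming probability, and for the trunk of the scaling limit. It also yields power-law bounds on the distributions of areas and upstream lengths.

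The theorems concern the triangular-lattice version of the heterogeneous model. The square-lattice version simulated in Ref. [2] would require (P2) and (P3) on that lattice. The homogeneous Eden model of Ref. [2] is not treated, and the exact value of $d_l$ remains undetermined.

## References

[1] I. Rodriguez-Iturbe and A. Rinaldo, *Fractal River Basins: Chance and Self-Organization* (Cambridge University Press, 1997).

[2] M. Cieplak, A. Giacometti, A. Maritan, A. Rinaldo, I. Rodriguez-Iturbe and J. R. Banavar, "Models of fractal river basins," J. Stat. Phys. **91**, 1 (1998).

[3] C. P. Stark, Nature **352**, 423 (1991); see also S. S. Manna and B. Subramanian, Phys. Rev. Lett. **76**, 3460 (1996).

[4] E. Fehr *et al.*, "Corrections to scaling for watersheds, optimal path cracks, and bridge lines," arXiv:1203.3038.

[5] M. Aizenman, A. Burchard, C. M. Newman and D. B. Wilson, Random Struct. Alg. **15**, 319 (1999).

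[6] C. Garban, G. Pete and O. Schramm, "The scaling limits of the Minimal Spanning Tree and Invasion Percolation in the plane," Ann. Probab. **46**, 3501 (2018).

[7] P. Nolin, W. Qian, X. Sun and Z. Zhuang, "Backbone exponent for two-dimensional percolation," arXiv:2309.05050.

[8] G. F. Lawler, "Loop-erased self-avoiding random walk in two and three dimensions," J. Stat. Phys. **50**, 91 (1988).

[9] T. C. Halsey, Phys. Rev. Lett. **59**, 2067 (1987); I. Losev and S. Smirnov, "How long are the arms in DBM?", arXiv:2307.14931.

[10] A. Maritan, A. Rinaldo, R. Rigon, A. Giacometti and I. Rodriguez-Iturbe, Phys. Rev. E **53**, 1510 (1996).

[11] H. Kesten, "Scaling relations for 2D-percolation," Commun. Math. Phys. **109**, 109 (1987).

[12] P. Nolin, "Near-critical percolation in two dimensions," Electron. J. Probab. **13**, 1562 (2008).

[13] G. F. Lawler, O. Schramm and W. Werner, "One-arm exponent for critical 2D percolation," Electron. J. Probab. **7**, no. 2 (2002).

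[14] S. Smirnov, C. R. Acad. Sci. Paris Sér. I **333**, 239 (2001); the formula is due to J. L. Cardy, J. Phys. A **25**, L201 (1992).

[15] C. Garban, G. Pete and O. Schramm, "The scaling limits of near-critical and dynamical percolation," J. Eur. Math. Soc. **20**, 1195 (2018).

[16] O. Schramm and S. Smirnov, "On the scaling limits of planar percolation," Ann. Probab. **39**, 1768 (2011).
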